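\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sphere}{\mathbb{S}^3}
\DeclareMathOperator{\ms}{MS}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title{Short proofs of Banks's theorems on locally infinite Kakimizu complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Banks found a knot whose Kakimizu complex is locally infinite, and showed that any link with this property whose minimal genus Seifert surfaces are all connected is a winding number 0 satellite of a torus knot, a cable knot or a connected sum. We give short proofs of both results. The first counts intersections with a single loop, and the second needs only the elementary part of normal surface theory.
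\end{abstract}

\section{Introduction}

Let $L$ be an oriented link in $\Sphere$, with exterior $E$. Its Kakimizu complex describes which minimal genus Seifert surfaces for $L$ can be made disjoint. Seifert surfaces have no closed components and are viewed as properly embedded in $E$. As in \cite{Banks,PS}, \emph{minimal genus} means maximal Euler characteristic. We only consider links for which all such surfaces are connected.

\begin{definition}[\cite{Kak92}]
The simplicial complex $\ms(L)$ has a vertex for each isotopy class of minimal genus Seifert surfaces in $E$, and a simplex for each finite set of classes with pairwise disjoint representatives. It is \emph{locally infinite} if some vertex has infinitely many neighbours.
\end{definition}

Kakimizu \cite{Kak92} proved that $\ms(L)$ is connected, and Przytycki and Schultens \cite{PS} that it is contractible. It is finite for a knot that is not a satellite, by work of Schubert and Soltsien \cite{SS}, while Eisner \cite{Eisner} showed that it can be infinite for a composite knot. Przytycki and Schultens asked whether it can be locally infinite. Banks settled this with the following two theorems.

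\begin{theorem}[\cite{Banks}]\label{examplethm}
There is a knot $K$ for which $\ms(K)$ is locally infinite.
\end{theorem}

\begin{restatable}[\cite{Banks}]{theorem}{satellitethm}\label{satellitetheorem}
Suppose that all minimal genus Seifert surfaces for the oriented link $L$ are connected, and that $\ms(L)$ is locally infinite. Then $L$ is a satellite, with winding number 0, of a knot that is a torus knot, a cable knot or a connected sum.
\end{restatable}

In Section \ref{examplesection} we prove Theorem \ref{examplethm}. We keep Banks's surfaces, which she distinguishes by examining their complementary regions and applying a product region theorem \cite{Sakuma}. We show instead that the $n$th surface has intersection number $4n+1$ with a fixed loop.

In Section \ref{conversesection} we prove Theorem \ref{satellitetheorem}. The original proof uses a variant of Wilson's structure theorem for Seifert surfaces \cite{Wilson}, obtained by reworking his argument. That in turn depends on the theorem of Jaco and Oertel that summands of a least weight incompressible surface are incompressible (\cite{JO} Theorem 2.2). Their lemma on disc patches (\cite{JO} Lemma 2.1) is also quoted. A related local finiteness result for knots, due to Johnson, Pelayo and Wilson \cite{JPW}, uses Wilson's work together with the JSJ decomposition.

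None of these results is assumed here. We subtract one normal surface from another, and retain just one property of the resulting sum: no other way of cutting and pasting the summands gives back the same surface. The triangulation is then discarded. The rest of the proof compares no weights, and the incompressibility of the companion torus comes out at the end with almost no extra work. The ideas taken from earlier proofs are identified in Remarks \ref{exampleremark} and \ref{creditremark}.

\section{An example detected by one loop}\label{examplesection}

\begin{definition}
For a loop $\gamma$ and a Seifert surface $S$ in $E$, let $i(\gamma,S)$ be the least number of times that a loop freely homotopic to $\gamma$ and transverse to $S$ meets $S$. This depends only on the isotopy class of $S$.
\end{definition}

The next lemma is the geometric form of a familiar fact about HNN extensions (see \cite{Serre}).

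\begin{lemma}\label{treelemma}
Let $\gamma$ be transverse to $S$ and cut by it into $k\geq1$ arcs. Suppose that no arc with both ends on the same side of $S$ is homotopic into $S$ keeping its ends fixed. Then $i(\gamma,S)=k$.
\end{lemma}
\begin{proof}
Each component of the preimage of $S$ separates the universal cover of $E$, so the graph dual to this preimage is a tree. Running round $\gamma$ repeatedly gives a bi-infinite path in the tree, which by hypothesis never backtracks. The covering transformation given by $\gamma$ translates this line by $k$, and so moves every vertex a distance at least $k$. A homotopic loop meeting $S$ in $l$ points gives a path of length $l$ from some vertex to its image. Hence $l\geq k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examplethm}]
Draw a trefoil on a Heegaard torus of $\Sphere$. Let $V$ be a regular neighbourhood of the trefoil, $X$ its exterior, and $T=\partial V$. The Heegaard torus meets $X$ in an annulus $A$, which cuts $X$ into solid tori $W$ and $W'$. Their fundamental groups have generators $x$ and $y$ with $x^2=y^3=\lambda$, where $\lambda$ is the core of $A$. Let $B$ be the annulus $T\cap W$.

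Widen $B$ slightly, plumb on a Hopf band inside $V$, and push everything except $B$ into $\Int V$. This gives a once-punctured torus $R=P\cup B$, where $P\subset V$ is a pair of pants. Its boundary $K$ is a twisted Whitehead double of the trefoil. The Seifert matrix of $R$ is triangular with diagonal entries $\pm6$ and $\pm1$. It is therefore non-singular, and $K$ has genus 1.

The surface $R_0=P\cup A$ is another genus 1 Seifert surface for $K$. It can be made disjoint from $R$, since the frontier in $E$ of a regular neighbourhood of $R\cup W$ consists of one copy of each. Call the side of $R_0$ facing $W'$ positive. Having minimal genus, $R_0$ is incompressible, so $\pi_1(R_0)$ injects into $\pi_1(E)$.

Take a base point on $\partial A$, and a meridian $\mu\subset T$ of $V$ through it that crosses $\partial A$ twice. Joining the two crossing points by an arc in $A$, and orienting $\mu$ suitably, we have $\mu=vu$ with $u=x^a$ and $v=y^b$. In $H_1(X)=\mathbb{Z}$ the classes of $x,y,\mu$ are $3,2,\pm1$. Thus $3a+2b=\pm1$, so $2\nmid a$ and $3\nmid b$. Now $u^2=\lambda^a$ and $v^3=\lambda^b$, whereas $\lambda$ is non-separating on $R_0$ and hence primitive in $H_1(R_0)$. It follows that
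\begin{equation}\label{notinsurface}
u,v\notin\pi_1(R_0).
\end{equation}

Let $\Psi\colon E\to E$ be the twist along $T$ in the direction of $\mu$, supported in a collar of $T$ in $X$. It fixes $V\cap E$ pointwise and acts on $\pi_1(X)$ by $g\mapsto\mu g\mu^{-1}$. Since $\Psi(R)=R$, each of the genus 1 Seifert surfaces $R_n=\Psi^{-n}(R_0)$ can be made disjoint from $R$.

Let $m$ be a loop in $V\cap E$ that runs from the base point along the positive side of $P$, passes round a meridian of $K$, and returns along the negative side. Set $\gamma=mv$. For $n\geq1$, the loop $\Psi^n(\gamma)=m(vu)^nv(u^{-1}v^{-1})^n$ is freely homotopic to
\[
(v^{-1}m)\cdot(vu)^n\,v\,(u^{-1}v^{-1})^{n-1}\,u^{-1}.
\]
Here $v^{-1}m$ is followed by $4n$ factors, alternately $v^{\pm1}$ and $u^{\pm1}$. Each of these $4n+1$ factors can be pushed off $R_0$ except at its ends. The factor $v^{-1}m$ leaves on the positive side and returns on the negative side. Each $v^{\pm1}$ has both ends on the positive side, and each $u^{\pm1}$ has both on the negative side. So the loop crosses $R_0$ between each pair of cyclically consecutive factors. By (\ref{notinsurface}) and Lemma \ref{treelemma},
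\[
i(\gamma,R_n)=i(\Psi^n(\gamma),R_0)=4n+1.
\]
Hence $R_1,R_2,\ldots$ are pairwise non-isotopic, and $R$ has infinitely many neighbours in $\ms(K)$.
\end{proof}

\begin{remark}\label{exampleremark}
The knot and the surfaces $R_n$ are those of \cite{Banks}, where they are compared with a construction of Kakimizu \cite{Kak91}. Exchanging one annulus for another to get a second Seifert surface goes back to Lyon \cite{Lyon}, and twisting along a torus to get infinitely many goes back to Eisner \cite{Eisner}.
\end{remark}

\section{The restriction on companions}\label{conversesection}

We now turn to Theorem \ref{satellitetheorem}. The three types of companion arise from the following classical result.

\begin{proposition}[\cite{BZ} 15.26]\label{annulusprop}
A non-trivial knot whose exterior contains a properly embedded, incompressible annulus that is not $\partial$--parallel is a torus knot, a cable knot or a connected sum.
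\end{proposition}

We also use some textbook facts. A sphere in $\Sphere$ bounds a ball on each side, so the exterior of a connected polyhedron is irreducible. A torus in $\Sphere$ bounds a solid torus on at least one side. An incompressible annulus in a solid torus is $\partial$--parallel, and is so on both sides if its boundary curves are longitudes. Finally, a minimal genus Seifert surface is incompressible, so a simple closed curve on it that is null-homotopic in $E$ bounds a disc in the surface.

Let $L$ be as in Theorem \ref{satellitetheorem}, and let $R$ represent a vertex of $\ms(L)$ with infinitely many neighbours. Let $M$ be $E$ cut along $R$. As $R$ is connected, $M$ is the exterior of a connected polyhedron in $\Sphere$. Let $\rho$ be the union of the cores of the annuli $\partial M\cap\partial E$. Call a surface in $M$ \emph{taut} if it is a minimal genus Seifert surface for $L$ with boundary $\rho$. From now on, isotopies take place in $M$ and fix $\partial M$. Taut surfaces are connected, and they form infinitely many isotopy classes.

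\begin{definition}
Let $F$ be a properly embedded surface in $M$ with $\partial F=\rho$, and let $T\subset\Int M$ be a sphere or torus transverse to $F$. Cutting $F$ and $T$ along $F\cap T$ gives the \emph{patches}. Four sheets meet at each curve of $F\cap T$. A \emph{switch} there is one of the two ways of joining them in pairs, each pair having one sheet from $F$ and one from $T$. Choosing a switch at every curve gives an embedded surface, called a \emph{resolution}.

The pair $(F,T)$ is \emph{rigid} if some choice of switches gives a taut surface $S$, and no other choice gives a surface with a component isotopic to $S$.
\end{definition}

Normal surfaces are needed only for the next proposition. For the basic facts about normal coordinates and Haken sums recalled in its proof, see \cite{Haken,JT,Matveev}.

\begin{proposition}\label{rigidprop}
There is a rigid pair.
\end{proposition}
\begin{proof}
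Triangulate $M$ so that $\rho$ is normal and meets each edge at most once. The \emph{weight} of a surface is the number of its points on the 1--skeleton. Consider a taut surface of least weight in its isotopy class. It meets no face in a \emph{return}, that is, an arc with both ends on one edge. Indeed, such an edge could not lie in $\partial M$, and pushing it across the disc cut off by the arc would reduce the weight. For the same reason, no disc in which the surface meets a tetrahedron can meet an edge twice. The usual innermost disc moves, which do not increase weight, arrange that the surface meets faces only in arcs and tetrahedra only in discs. It is then normal.

Choose such a least weight normal surface in each isotopy class of taut surfaces. Their coordinate vectors form an infinite subset of some $\mathbb{Z}_{\geq0}^d$. By Dickson's lemma \cite{Dickson}, any such subset contains distinct vectors one of which is at least the other in every coordinate. Let $S$ and $S'$ be the surfaces with the larger and the smaller vector respectively. The difference of the vectors satisfies the matching equations and the quadrilateral condition, so it represents a non-empty normal surface. Since $\partial S=\partial S'$ and $\chi(S)=\chi(S')$, this surface is closed and has Euler characteristic 0. It lies in $\Sphere$, so it has a component $T$ that is a sphere or a torus. Subtracting the vector of $T$ from that of $S$ gives a normal surface $F$ with boundary $\rho$, and $S$ is the Haken sum $F+T$.

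Recall what this means. We place $F$ and $T$ in general position so that they meet each face in straight segments and every curve of $F\cap T$ meets a face. Two segments that cross must end on a common edge, so they cut off a triangle with its base on that edge and its apex at the crossing. The \emph{regular} switch is the one that does not join the two sloping sides of this triangle to each other. This rule is consistent along each curve of $F\cap T$, and $S$ is the resolution in which all switches are regular.

We claim that every other resolution has a return. Among the triangles just described whose apex has an irregular switch, choose one, $\tau$, that is minimal under inclusion. Any further segment meeting $\tau$ misses the sloping side that lies in its own surface, and crosses the other at most once. It therefore ends on the base of $\tau$. So each crossing in $\tau$ other than the apex is the apex of a smaller triangle inside $\tau$, and its switch is regular. Direct all the segments in $\tau$ towards the base. The regular switches respect these directions, so the two strands that descend from the apex both continue to the base. They are joined at the apex, and thus form a return.

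All resolutions have the same weight as $S$. Suppose that a resolution with an irregular switch had a component isotopic to $S$. As $S$ has least weight, this component would carry all the weight. It would then be a least weight taut surface containing a return, which is impossible. Hence $(F,T)$ is rigid.
\end{proof}

To apply rigidity, we need the standard observation that replacing discs does not change an isotopy class.

\begin{lemma}\label{caplemma}
Let $O\subset M$ be a compact, connected surface with $O\cap\partial M=\rho$. Any two embedded surfaces obtained by capping the curves of $\partial O\setminus\rho$ with discs in $\Int M$ are isotopic.
\end{lemma}
\begin{proof}
After shrinking $O$ slightly, the two surfaces agree near $O$. Removing an open regular neighbourhood of $O$ from $M$ leaves the exterior of a connected polyhedron in $\Sphere$. In this irreducible manifold the caps form two systems of disjoint, properly embedded discs with the same boundary. By an innermost circle argument they are isotopic keeping the boundary fixed.
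\end{proof}

\satellitethm*
\begin{proof}
Choose a rigid pair $(F,T)$ with $|F\cap T|$ minimal, and let $S$ be its taut resolution. Since $S$ is connected, $F\cap T\neq\emptyset$ and every patch meets $F\cap T$. Minimality is used only through the following statement.
\begin{itemize}
\item[$(*)$] If patches $D\subset F$ and $D'\subset T$ have the same boundary, and are both discs or both embedded annuli, then $S$ joins $D$ to $D'$ along at least one curve.
\end{itemize}
Otherwise, making the switches of $S$ along $\partial D$ alone trades $D$ for $D'$. This gives a pair $(F',T')$ with $T'$ homeomorphic to $T$ and with fewer curves of intersection. Its resolutions are resolutions of $(F,T)$ and include $S$. So it is rigid, a contradiction.

\medskip\noindent
\textit{Step 1. No curve of $F\cap T$ is null-homotopic in $E$.}

Each curve of $F\cap T$ gives rise to two curves on $S$ along which patches are joined. Call these \emph{twin seams}. The seams of a null-homotopic curve bound discs in $S$, so each has an inside and an outside. If there is such a curve, then an innermost disc bounded by a seam is a patch.

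For each disc patch $D$, let $D^*\subset S$ be the disc bounded by the twin of $\partial D$. Either $D\cap D^*=\emptyset$ or $D\subset\Int D^*$. We claim that
\begin{itemize}
\item[$(**)$] reversing the switch at $\partial D$ joins the insides of the two seams to each other, and their outsides to each other.
\end{itemize}
If not, it joins the inside of each seam to the outside of the other. When $D\cap D^*=\emptyset$, this interchanges $D$ and $D^*$. When $D\subset\Int D^*$, it replaces $D^*$ by $D$ and splits off a closed component. In both cases the new resolution has a component isotopic to $S$, by Lemma \ref{caplemma}. This contradicts rigidity.

If $D^*$ were a patch then, by $(**)$, one of $D,D^*$ would lie in $F$ and the other in $T$, contrary to $(*)$. So the interior of $D^*$ contains a seam, and hence a disc patch. There are finitely many patches, so we can find a cycle of disc patches $D_1,\ldots,D_k$, with $k\geq1$ and indices taken modulo $k$, such that $D_{i+1}\subset\Int D_i^*$. Take $k$ as small as possible. Then $D_i^*$ contains no $D_j$ other than $D_{i+1}$. The discs $D_i^*$ therefore cannot be nested, so they are pairwise disjoint. Set
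\[
A_i=D_i^*\setminus\Int D_{i+1},\qquad O=S\setminus\bigcup_i\Int D_i^*.
\]
Reverse the switches at all of $\partial D_1,\ldots,\partial D_k$. By $(**)$, one end of the annulus $A_i$ is now capped by $D_i$, and its other end is joined to $O$ along $\partial D_{i+1}^*$. The new resolution is thus $O$ capped with discs. It is isotopic to $S$ by Lemma \ref{caplemma}, again contradicting rigidity. This completes Step 1.

\medskip
In particular no patch is a disc. So $T$ is a torus, and every patch has $\chi\leq0$. Let $V$ and $X$ be the two closed sides of $T$ in $\Sphere$, with $R\subset V$ and $X\subset M$.

\medskip\noindent
\textit{Step 2. Every component of $F\cap X$ is an annulus.}

Joined along $L$, the surfaces $F$ and $R$ form a closed surface in $\Sphere$. This is orientable, and its complementary regions can be coloured black and white so that the colour changes across it. Attach the black patches of $T$ to $F\cap V$ and discard any closed components. The result is a surface $G\subset M$ with boundary $\rho$. The closed surface formed by $G$ and $R$ is also orientable, and $R$ is connected, so $G$ can be oriented as a Seifert surface for $L$. Thus $\chi(G)\leq\chi(S)$. But $\chi(S)-\chi(G)$ is the sum of the Euler characteristics of the patches not used in $G$. These patches must therefore all be annuli, and they include the components of $F\cap X$.

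\medskip\noindent
\textit{Step 3. None of these annuli is $\partial$--parallel in $X$.}

The annuli are incompressible by Step 1. If one is $\partial$--parallel, then so is any other that lies in the region of parallelism. Passing to an innermost one gives patches $D\subset F$ and $D'\subset T$ bounding a region $(\text{bigon})\times\mathbb{S}^1$ whose interior misses $F\cup T$. By $(*)$, $S$ joins $D$ to $D'$ at one corner at least. It cannot do so at both, because it is connected.

In a cross-section of a neighbourhood of this region, $F$ and $T$ are two arcs running from left to right and crossing twice. There are two ways to switch so that the sides of the bigon are joined at exactly one corner. Each yields one arc connecting the two left-hand endpoints and one connecting the two right-hand endpoints. So reversing both switches of $S$ gives a surface isotopic to $S$, which contradicts rigidity.

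\medskip
We have found an incompressible annulus in $X$ that is not $\partial$--parallel. Hence $X$ is not a solid torus, and so $V$ is a solid torus with knotted core. By Proposition \ref{annulusprop}, this core is a torus knot, a cable knot or a connected sum.

If $T$ had a compressing disc in $V\setminus L$, the union of $X$ and a neighbourhood of that disc would be a ball in $\Sphere\setminus L$ containing $F\cap T$, contrary to Step 1. So $T$ is incompressible in $V\setminus L$. Finally, $L$ bounds $R$ in $V$, so it has winding number 0, and in particular is not the core of $V$. Thus $L$ is a satellite of the required kind.
\end{proof}

\begin{remark}\label{creditremark}
Steps 2 and 3, and the appeal to Proposition \ref{annulusprop}, are adapted from the last part of Banks's proof. Step 1 is a form of \cite{JO} Lemma 2.1. The cycle of discs comes from Jaco and Oertel's argument, but here the switches around the cycle are simply reversed, in place of a comparison of weights. That an irregular switch produces a return is well known (see \cite{JT,Matveev}). The use of normal surfaces to prove finiteness results for Seifert surfaces originates in \cite{SS}.
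\end{remark}

\begin{thebibliography}{99}

\bibitem{Banks} J.~E. Banks, On links with locally infinite Kakimizu complexes, \emph{Algebr. Geom. Topol.} 11 (2011), 1445--1454.

\bibitem{BZ} G.~Burde and H.~Zieschang, \emph{Knots}, de Gruyter Studies in Mathematics 5, de Gruyter, 1985.

\bibitem{Dickson} L.~E. Dickson, Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors, \emph{Amer. J. Math.} 35 (1913), 413--422.

\bibitem{Eisner} J.~R. Eisner, Knots with infinitely many minimal spanning surfaces, \emph{Trans. Amer. Math. Soc.} 229 (1977), 329--349.

\bibitem{Haken} W.~Haken, Theorie der Normalfl\"achen, \emph{Acta Math.} 105 (1961), 245--375.

\bibitem{JO} W.~Jaco and U.~Oertel, An algorithm to decide if a 3-manifold is a Haken manifold, \emph{Topology} 23 (1984), 195--209.

\bibitem{JT} W.~Jaco and J.~L. Tollefson, Algorithms for the complete decomposition of a closed 3-manifold, \emph{Illinois J. Math.} 39 (1995), 358--406.

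\bibitem{JPW} J.~Johnson, R.~Pelayo and R.~Wilson, The coarse geometry of the Kakimizu complex, \emph{Algebr. Geom. Topol.} 14 (2014), 2549--2560.

\bibitem{Kak91} O.~Kakimizu, Doubled knots with infinitely many incompressible spanning surfaces, \emph{Bull. London Math. Soc.} 23 (1991), 300--302.

\bibitem{Kak92} O.~Kakimizu, Finding disjoint incompressible spanning surfaces for a link, \emph{Hiroshima Math. J.} 22 (1992), 225--236.

\bibitem{Lyon} H.~C. Lyon, Simple knots without unique minimal surfaces, \emph{Proc. Amer. Math. Soc.} 43 (1974), 449--454.

\bibitem{Matveev} S.~Matveev, \emph{Algorithmic topology and classification of 3-manifolds}, 2nd ed., Springer, 2007.

\bibitem{PS} P.~Przytycki and J.~Schultens, Contractibility of the Kakimizu complex and symmetric Seifert surfaces, \emph{Trans. Amer. Math. Soc.} 364 (2012), 1489--1508.

\bibitem{Sakuma} M.~Sakuma, Minimal genus Seifert surfaces for special arborescent links, \emph{Osaka J. Math.} 31 (1994), 861--905.

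\bibitem{SS} H.~Schubert and K.~Soltsien, Isotopie von Fl\"achen in einfachen Knoten, \emph{Abh. Math. Sem. Univ. Hamburg} 27 (1964), 116--123.

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Wilson} R.~T. Wilson, Knots with infinitely many incompressible Seifert surfaces, \emph{J. Knot Theory Ramifications} 17 (2008), 537--551.

\end{thebibliography}

\end{document}
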